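# Non-Integrability of the Sasano Systems of Type $D^{(1)}_{2n+1}$ for All Values of the Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sasano system of type $D^{(1)}_{2n+1}$ consists of $n$ coupled Painlevé V systems. For $n=2$, Stoyanova proved that it is not Liouville–Arnold integrable by rational first integrals when the parameters lie on the Bäcklund orbit of one line. We prove that, for every $n$ and every value of the parameters, the system has no non-constant rational or algebraic first integral. The same holds after the symplectic variational equations of any order are adjoined to it. As a consequence, no non-constant local first integral satisfies an algebraic differential equation in the phase variables. The proof uses separated variables and a translation symmetry that every first integral acquires at $t=0$. No particular solution is needed.

## 1 Introduction

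Sasano [13] attached to each affine root system $D^{(1)}_l$ a polynomial Hamiltonian system on which the affine Weyl group acts by Bäcklund transformations; see also [14]. For even $l$ one obtains coupled Painlevé VI systems, which also arise from the Drinfeld–Sokolov hierarchy [6]. For odd $l=2n+1$ one obtains coupled Painlevé V systems. These are the subject of this paper.

Let $\alpha_0,\dots,\alpha_{2n+1}$ be complex parameters with
$$\alpha_0+\alpha_1+2(\alpha_2+\dots+\alpha_{2n-1})+\alpha_{2n}+\alpha_{2n+1}=1 .$$
We write them as
$$\alpha_0=1-m_1-m_2,\qquad \alpha_j=m_j-m_{j+1}\quad(1\le j\le 2n),\qquad \alpha_{2n+1}=m_{2n}+m_{2n+1},$$
and put $\gamma_i=\alpha_{2n+1}+\sum_{j=i}^{n-1}\alpha_{2j}$. The Sasano system of type $D^{(1)}_{2n+1}$ is
$$\dot q_i=\frac{\partial H}{\partial p_i},\qquad \dot p_i=-\frac{\partial H}{\partial q_i},\qquad H=\frac{K_0}{t}+K_1, \tag{1.1}$$
where
$$K_0=\sum_{i=1}^n\bigl(q_i(q_i-1)p_i^2-2m_{2i}q_ip_i+\gamma_ip_i\bigr)+2\sum_{i<j}p_iq_j\bigl((q_j-1)p_j+\alpha_{2j-1}\bigr),$$
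$$K_1=\sum_{i=1}^n\bigl(q_i(q_i-1)p_i+\alpha_{2i-1}q_i\bigr).$$
For $n=1$ this is the Painlevé V system. For $n=2$ and $(q_1,p_1,q_2,p_2)=(x,y,z,w)$ it is the system of type $D_5^{(1)}$ studied in [17]. Adding a variable $F$ conjugate to $t$ gives an autonomous system with $n+1$ degrees of freedom and Hamiltonian $\widetilde H=H+F$. We call it the *extended system*.

Stoyanova [17] proved that for $n=2$ the extended system is not Liouville–Arnold integrable by rational first integrals if
$$(\alpha_0,\dots,\alpha_5)=(-\alpha,0,0,0,1,\alpha),\qquad\alpha\in\mathbb C,$$
and carried this result along the Bäcklund orbits. She has also treated the Sasano systems of types $A_4^{(2)}$ and $A_5^{(2)}$ [18, 19]. These papers apply the Morales–Ramis–Simó theory [10] along a rational solution, so they concern only parameters for which such a solution exists. They exclude a complete set of commuting integrals, but not a single additional integral. Our first result removes both limitations and holds in every dimension.

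**Theorem 1.1.** *For every $n\ge1$ and all values of the parameters, every rational or algebraic first integral of the extended system is a function of $\widetilde H$. In particular, the system is not integrable in the Liouville–Arnold sense by such integrals.*

The *$k$-th prolongation* of (1.1) consists of (1.1) and its variational equations of orders at most $k$, restricted to symplectic jets (see Section 2.1). The key result of the paper is the following.

**Theorem 1.2.** *For every $n\ge1$, every $k\ge0$ and all values of the parameters, the $k$-th prolongation of (1.1) has no non-constant rational first integral.*

In terms of the description of the Malgrange–Galois groupoid by first integrals on frame bundles [2], Theorem 1.2 says that this groupoid is, transversally to the solutions, the full symplectic pseudogroup. We do not use that theory. From Theorem 1.2 we deduce our strongest non-integrability statement.

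**Theorem 1.3.** *Let $n\ge 1$ and the parameters be arbitrary. Let $f$ be a non-constant meromorphic first integral of (1.1) on a domain in $\mathbb C^{2n}\times\mathbb C^*$. Then $f$ and all its partial derivatives with respect to $q,p$ are algebraically independent over $\mathbb C(q,p,t)$.*

*Consequently, if a local first integral of the extended system and its partial derivatives generate a field of finite transcendence degree, then it is a function of $\widetilde H$. This applies to all elementary, Darboux and Liouvillian first integrals.*

The closest results known to us concern the second-order Painlevé equations. Their non-integrability was studied by Żołądek and Filipuk [21] and by Acosta-Humánez, van der Put and Top [1]. The Galois groupoid was computed by Casale for Painlevé I [4], by Cantat and Loray for Painlevé VI [3], and by Casale and Davy for very general parameters [5]. Nogueira and Reis [11] recently settled transversal primitivity for all six equations and all parameters. Our contribution is therefore the case $n\ge2$.

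Several ingredients of the proof have antecedents.

- The coordinates of Section 3 are Sklyanin's separated variables for an open spin chain [15, 16]. A related symmetric Lax matrix for Painlevé VI appears in [12].
- Passing to initial forms of first integrals goes back to Ziglin [20], and is also behind the specialization method of [5].
- For $n=1$, the translation of Section 4 corresponds to the integer shift of the exponent in the expansions at $t=0$ of [7, 8].
- Elliptic integrals in an autonomous limit serve as an obstruction in [21].

Section 2 fixes the notation for variational equations and gives three algebraic lemmas. Section 3 introduces the separated variables. Theorem 1.1 is proved in Section 4, and Theorems 1.2 and 1.3 in Section 5. The systems with even $l$ are not treated.

## 2 Preliminaries

### 2.1 Variational equations and first integrals

Let $G_k$ be the group of $k$-jets of symplectic germs $(\mathbb C^{2n},0)\to(\mathbb C^{2n},0)$. It is a connected linear algebraic group, trivial for $k=0$. Its Lie algebra is
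$$\mathfrak g_k=S^2\oplus\dots\oplus S^{k+1}$$
with the truncated Poisson bracket, where $S^d$ is the space of forms of degree $d$ in $\zeta\in\mathbb C^{2n}$. Here $S^2=\mathfrak{sp}_{2n}$, and each $S^d$ is an absolutely irreducible $\mathfrak{sp}_{2n}$-module.

A *$k$-frame* is the $k$-jet at $\zeta=0$ of a symplectic germ with values in the phase space. In canonical coordinates it has the form $x+g(\zeta)$ with $g\in G_k$. A Hamiltonian flow acts on frames by composition, which defines a vector field in the variables $(x,g,t)$. This is the *$k$-th prolongation*. The equations for the coefficients of $g$ are the variational equations of orders $1,\dots,k$.

Symplectic maps prolong to frames in the same way. All prolongations commute with the right translations $g\mapsto g\gamma$, $\gamma\in G_k$.

**Lemma 2.1.** *Let $L\subset L'$ be differential fields, and let $\mathbb C$ be the field of constants of $L$. Constants of $L'$ that are algebraically independent over $\mathbb C$ are algebraically independent over $L$.*

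*Proof.* Take a relation over $L$ with the least number of monomials and with one coefficient equal to $1$. Its derivative is shorter, hence trivial. So all its coefficients lie in $\mathbb C$. ∎

### 2.2 A difference lemma and a Lie algebra lemma

In this subsection $C$ is a field of characteristic zero. The first lemma is a form of a standard fact on summation [9].

**Lemma 2.2.** *Let $V$ be a finite-dimensional space over $C$, and let*
$$c(\tau)=\sum_{\gamma\in C,\ l\ge1}\frac{c_{\gamma,l}}{(\tau-\gamma)^{l}},\qquad c_{\gamma,l}\in V,$$
*be a finite sum. Let $V_0$ be the span of the vectors $\sum_{\gamma\in\Gamma}c_{\gamma,l}$, where $\Gamma\in C/\mathbb Z$ and $l\ge1$. If a rational function satisfies $\varphi(\tau+1,v+c(\tau))=\varphi(\tau,v)$, then it is invariant under translation of $v$ by $V_0$.*

*Proof.* A change $v\mapsto v+u(\tau)$ with $u$ rational replaces $c(\tau)$ by $c(\tau)+u(\tau)-u(\tau+1)$. We may therefore assume that $c$ has at most one pole in each class modulo $\mathbb Z$. Its coefficients then span $V_0$. After adjoining to $C$ the coordinates on a complement of $V_0$, we may also assume that $V=V_0$.

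Write $\varphi=A/B$ with $A,B$ coprime in $C(\tau)[v]$ and $B$ monic for a graded monomial order. The substitution $(\tau,v)\mapsto(\tau+1,v+c(\tau))$ preserves leading monomials. Hence it fixes $B$, and then $A$.

Suppose that $A$ or $B$ has positive degree. Differentiating in $v$ gives a fixed polynomial $\ell(v)+u(\tau)$ with a non-zero linear part $\ell$. The coefficients of $\ell$ are periodic, hence constant, and
$$\ell(c(\tau))=u(\tau)-u(\tau+1).$$
In each class modulo $\mathbb Z$ the right side has either no pole or at least two. So $\ell(c(\tau))$ has no poles, and $\ell$ vanishes on $V_0=V$. This is a contradiction. ∎

The *socle* of a module is the sum of its simple submodules. For a Lie algebra of matrices over $C$, it is the common kernel of the radical of the trace form on the associative algebra generated by these matrices and $1$. It therefore commutes with extension of scalars.

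**Lemma 2.3.** *Let $\Lambda$ be a Lagrangian subspace of a symplectic space $V$ over $C$, and put $\mathfrak n=\{\xi\in\mathfrak{sp}(V):\xi\Lambda=0\}$. If $\mathfrak h$ is a Lie algebra with $\mathfrak n\subset\mathfrak h\subsetneq\mathfrak{sp}(V)$, then the socle of the $\mathfrak h$-module $V$ lies in $\Lambda$.*

*Proof.* We may assume that $C$ is algebraically closed. Suppose that a simple submodule $J$ is not contained in $\Lambda$. Since $\mathfrak nv=\Lambda$ for $v\notin\Lambda$, we have $J\supsetneq\Lambda$. Then the symplectic orthogonal of $J$ is a proper submodule of $J$. It is zero, so $J=V$.

Thus $\mathfrak h$ is irreducible and traceless, hence semisimple, and the trace form is non-degenerate on it. It follows that $\mathfrak{sp}(V)=\mathfrak h\oplus\mathfrak h^\perp$, and that the subalgebra generated by $\mathfrak h^\perp$ is an ideal of $\mathfrak{sp}(V)$. This ideal lies in $\mathfrak n^\perp$, which is the stabilizer of $\Lambda$. As $\mathfrak{sp}(V)$ is simple, $\mathfrak h^\perp=0$, a contradiction. ∎

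## 3 Separated variables for the Sasano system

Put $\mu=m_{2n+1}$ and
$$L_i(\lambda)=\begin{pmatrix}\lambda-m_{2i-1}-q_ip_i& q_i(q_ip_i+\alpha_{2i-1})\\ -p_i&\lambda-m_{2i}+q_ip_i\end{pmatrix},\qquad U=L_1L_2\cdots L_n .$$
Define
$$r=U_{22},\qquad s=U_{21}+U_{22},\qquad \tilde r=U_{12},\qquad \tilde s=U_{11}+U_{12}.$$
The polynomials $r,s,\tilde s$ are monic of degree $n$ in $\lambda$, and
$$\tilde s r-\tilde r s=\det U=\prod_{l=1}^{2n}(\lambda-m_l). \tag{3.1}$$

**Lemma 3.1.** *For all parameters, $(q,p)\mapsto(r,s)$ is a birational map onto the space of pairs of monic polynomials of degree $n$. With the convention $\{q_i,p_j\}=\delta_{ij}$, we have*
$$\{r(\lambda),r(\nu)\}=\{s(\lambda),s(\nu)\}=0,\qquad \{r(\lambda),s(\nu)\}=\frac{r(\lambda)s(\nu)-s(\lambda)r(\nu)}{\lambda-\nu}. \tag{3.2}$$

*Proof.* Let $(c,d)$ be the second row of $L_1\cdots L_{n-1}$, and put $e=q_nc+d$. Then
$$U_{21}=(\lambda-m_{2n-1})c-p_ne,\qquad U_{22}=(\lambda-m_{2n})e-q_nU_{21}.$$
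Given a generic pair $(U_{21},U_{22})$, evaluation of the second equation at $m_{2n}$ determines $q_n$, and then $e$. Evaluation of the first at $m_{2n-1}$ determines $p_n$, and then $c$ and $d$. Birationality follows by induction on $n$.

The entries of $Z=L_i(0)$ satisfy $\{Z_{ab},Z_{cd}\}=\delta_{cb}Z_{ad}-\delta_{ad}Z_{cb}$. Equivalently,
$$\{L_i(\lambda)\overset{\otimes}{,}L_i(\nu)\}=\frac{[\Pi,\,L_i(\lambda)\otimes L_i(\nu)]}{\lambda-\nu},$$
where $\Pi$ permutes the two tensor factors. By the Leibniz rule, $U$ satisfies the same relation. For the second row of $U$ this gives (3.2). ∎

Define algebraic functions $\sigma_i,\beta_i$ of $(q,p)$ by
$$B(\lambda):=(\lambda-\mu)r(\lambda)s(-\lambda)+(\lambda+\mu)s(\lambda)r(-\lambda)=2(-1)^n\lambda\prod_{i=1}^n(\lambda^2-\sigma_i^2),$$
$$\beta_i=(-1)^n\frac{r(\sigma_i)}{r(-\sigma_i)},$$
and put $\theta_i=\log\beta_i$.

For $s=r$ we have $B=2\lambda r(\lambda)r(-\lambda)$. By Lemma 3.1, it follows that for generic $(q,p)$ the numbers $\pm\sigma_i$ are distinct and different from $0$ and $\pm\mu$. Generically the four polynomials $r(\pm\lambda),s(\pm\lambda)$ are also pairwise coprime. The equation $B(\sigma_i)=0$ then shows that none of them vanishes at $\sigma_i$.

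Let $W$ be the group generated by the permutations of the pairs $(\sigma_i,\beta_i)$ and by the maps $(\sigma_i,\beta_i)\mapsto(-\sigma_i,\beta_i^{-1})$. Put
$$P(\lambda)=(\mu-\lambda)\prod_{l=1}^{2n}(\lambda+m_l),\qquad c_i^\pm(\sigma)=\frac{P(\pm\sigma_i)}{4\sigma_i^2\prod_{j\ne i}(\sigma_i^2-\sigma_j^2)},\qquad c_0(\sigma)=\frac{P(0)}{2\prod_i\sigma_i^2}.$$

**Proposition 3.2.** *The variables $(\theta,\sigma)$ are canonical, and $q,p$ are $W$-invariant rational functions of $(\sigma,\beta)$. In these variables the system (1.1) becomes*
$$t\dot\theta_i=K_{\sigma_i},\qquad t\dot\sigma_i=-K_{\theta_i},\qquad K=\sum_{i=1}^n\sigma_i^2+tM, \tag{3.3}$$
*where subscripts $\sigma_i,\theta_i$ denote partial derivatives and*
$$M=c_0+\sum_{i=1}^n\bigl(c_i^+\beta_i+c_i^-\beta_i^{-1}\bigr).$$

*Proof. The brackets.* Put
$$\phi(\lambda)=\log\frac{r(\lambda)}{r(-\lambda)},\qquad\psi(\lambda)=\log\frac{s(\lambda)}{s(-\lambda)},\qquad h=e^{\phi-\psi},\qquad h_0=\frac{\mu+\lambda}{\mu-\lambda}.$$
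The $\sigma_i$ are simple zeros of $h-h_0$. By (3.2), $\{\phi(\lambda),\phi(\nu)\}=\{\psi(\lambda),\psi(\nu)\}=0$, and
$$\{\phi(\lambda),\psi(\nu)\}=\frac{s(\lambda)r(-\nu)}{r(\lambda)s(-\nu)}\left[\frac{h(\lambda)-h(\nu)}{\lambda-\nu}+\frac{1-h(\lambda)h(\nu)}{\lambda+\nu}\right].$$
The expression in square brackets vanishes identically if $h$ is replaced by $h_0$. Hence the right side at $(\lambda,\nu)=(\sigma_i,\sigma_j)$ equals $\kappa_i\delta_{ij}$, where
$$\kappa_i=\frac{h'(\sigma_i)-h_0'(\sigma_i)}{h(\sigma_i)}\ne0 .$$
Let $d\phi_i,d\psi_i$ be the differentials taken at fixed $\lambda$ and then evaluated at $\lambda=\sigma_i$. We have
$$d\sigma_i=(d\psi_i-d\phi_i)/\kappa_i,\qquad d\theta_i=d\phi_i+\phi'(\sigma_i)\,d\sigma_i .$$
These formulas give $\{\sigma_i,\sigma_j\}=\{\theta_i,\theta_j\}=0$ and $\{\theta_i,\sigma_j\}=\delta_{ij}$. In particular, the $\sigma_i,\beta_i$ are algebraically independent.

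*Rationality.* The coefficients of $r$ and $s$ satisfy the $W$-invariant linear systems
$$r(\sigma_i)=(-1)^n\beta_ir(-\sigma_i),\qquad(\mu+\sigma_i)s(\sigma_i)=(-1)^n(\mu-\sigma_i)\beta_is(-\sigma_i).$$
If $r^*$ is another monic solution of the first system, then $r(\lambda)r^*(-\lambda)-r(-\lambda)r^*(\lambda)$ has degree less than $2n$ and vanishes at all $\pm\sigma_i$. So it is zero. As $r(\lambda)$ and $r(-\lambda)$ are coprime, $r^*=r$. The same argument applies to $s$. Thus $r,s$ are rational and $W$-invariant, and by Lemma 3.1 so are $q,p$.

*The Hamiltonian.* Let $r_l,s_l,\tilde r_l,\tilde s_l$ be the coefficients of $\lambda^{n-l}$. Put
$$x_i=q_ip_i-m_{2i},\qquad y_i=x_i-p_i,\qquad z_i=q_i(q_ip_i+\alpha_{2i-1}).$$
Expanding the product $U$ gives
$$r_1=\sum x_i,\qquad s_1=\sum y_i,\qquad\tilde r_1=\sum z_i,\qquad\tilde s_1=\sum(z_i-q_ip_i-m_{2i-1}),$$
$$r_2=\sum_{i<j}(x_ix_j-p_iz_j),\qquad s_2=\sum_{i<j}\bigl(x_iy_j-p_i(z_j-q_jp_j-m_{2j-1})\bigr).$$
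The coefficient of $\lambda^{2n-1}$ in $B$ yields
$$\begin{aligned}\sum\sigma_i^2&=r_1s_1-r_2-s_2+\mu(r_1-s_1)\\&=\sum_i(x_iy_i+\mu p_i)+\sum_{i<j}p_i\Bigl(2q_j\bigl((q_j-1)p_j+\alpha_{2j-1}\bigr)-\alpha_{2j-1}\Bigr).\end{aligned}$$
Since $\gamma_i=m_{2i}+\mu-\sum_{j>i}\alpha_{2j-1}$, this equals $K_0+\sum m_{2i}^2$.

Next put
$$A(\lambda)=(\lambda-\mu)\tilde r(\lambda)s(-\lambda)+(\lambda+\mu)\tilde s(\lambda)r(-\lambda).$$
By (3.1),
$$r(\lambda)A(\lambda)-\tilde r(\lambda)B(\lambda)=P(-\lambda)r(-\lambda).$$
Hence $A(0)=P(0)$ and $A(\mp\sigma_i)=(-1)^nP(\pm\sigma_i)\beta_i^{\pm1}$. The polynomial $A(\lambda)+A(-\lambda)$ has degree at most $n$ in $\lambda^2$, and its coefficient of $\lambda^{2n}$ is
$$2(-1)^n(\tilde r_1+\tilde s_1-r_1+\mu)=2(-1)^n\Bigl(2K_1+\mu-\sum\alpha_{2i-1}\Bigr).$$
Lagrange interpolation at $\lambda^2=0,\sigma_1^2,\dots,\sigma_n^2$ shows that $K_1-M$ is constant. This proves (3.3). ∎

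## 4 Non-integrability for all values of the parameters

Fix $k\ge0$. Theorem 1.1 needs only $k=0$, in which case all frame variables below are absent.

We write a frame as $(\theta+\hat\theta(\zeta),\sigma+\hat\sigma(\zeta))$ with $g=(\hat\theta,\hat\sigma)\in G_k$, and put $\mathbb E=\mathbb C(\sigma,g)$. The $k$-th prolongation of (3.3) is a derivation $X$ of $\mathbb E(\beta,t)$ with $Xt=t$. It has the form
$$X=X_0+tX_*+\sum_{i=1}^n\bigl(t\beta_iX_i^++t\beta_i^{-1}X_i^-\bigr),\qquad X_0=t\partial_t+2\sum_i\sigma_i\partial_{\theta_i}+N. \tag{4.1}$$
Here $N$ generates the flow $\hat\theta\mapsto\hat\theta+2\tau\hat\sigma$. The derivations $X_*$ and $X_i^\pm$ preserve $\mathbb E$, annihilate $t$, and map each $\beta_j$ into $\mathbb E\beta_j$.

Let $\mathcal I$ be the field of $W$-invariant first integrals of $X$ in $\mathbb E(\beta,t)$. By Proposition 3.2, every rational first integral of the $k$-th prolongation of (1.1) belongs to $\mathcal I$. Our aim is to show that $\mathcal I=\mathbb C$.

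**Lemma 4.1.** *Every first integral of $X_0$ in $\mathbb E(\beta,t)$ lies in $\mathbb E$.*

*Proof.* Write the integral as $A/B$ with $A,B$ coprime in $\mathbb E[\beta,t]$. Since $X_0$ does not raise degrees, $X_0A=cA$ and $X_0B=cB$ for some $c\in\mathbb E$. Let $ut^l\beta^\nu$ and $u't^{l'}\beta^{\nu'}$ be any two terms occurring in $A$ or $B$. Then
$$N(u/u')=\kappa\,u/u',\qquad\kappa=l'-l+2(\nu'-\nu)\cdot\sigma .$$
The flow of $N$ is polynomial in $\tau$ and fixes $\sigma$, so $e^{\kappa\tau}$ is rational in $\tau$. Therefore $\kappa=0$, which means $l=l'$ and $\nu=\nu'$. ∎

Let $e_1=(1,0,\dots,0)$, and define a birational map $T$ by
$$\begin{gathered}\sigma\mapsto\sigma+e_1,\qquad\beta_1\mapsto\beta_1\frac{c_1^+(\sigma)\,c_1^-(\sigma+e_1)}{(2\sigma_1+1)^4},\\ \beta_j\mapsto\beta_j\frac{(\sigma_1-\sigma_j)(\sigma_1+1-\sigma_j)}{(\sigma_1+\sigma_j)(\sigma_1+1+\sigma_j)}\qquad(j\ge2).\end{gathered} \tag{4.2}$$
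The next proof shows that $T$ is symplectic. We use the same letter for a symplectic map and its prolongation.

**Proposition 4.2.** *Every non-zero $f\in\mathcal I$ has a finite non-zero restriction $\bar f=f|_{t=0}$, and $\bar f\in\mathbb E$. Thus $f\mapsto\bar f$ is an embedding of fields $\mathcal I\to\mathbb E$. Moreover, $\bar f$ is invariant under $W$ and $T$.*

*Proof. Step 1: initial forms.* For $0\le w\le1$, give $t$ the weight $1$, give $\beta_1$ the weight $-w$, and give all other variables the weight $0$. Let $f_w$ be the quotient of the parts of lowest weight of the numerator and the denominator of $f$.

If $w<1$, every term of $X-X_0$ in (4.1) raises the weight. Hence $X_0f_w=0$, and $f_w\in\mathbb E$ by Lemma 4.1. For $w=0$ this proves the first assertion, with $\bar f=f_0$. Invariance of $\bar f$ under $W$ is clear.

For $w'$ close enough to $w$ we have $f_{w'}=(f_w)_{w'}$. So $f_w$ is locally constant on $[0,1)$, and equals $\bar f$ there. It also follows that $(f_1)_{w'}=\bar f$ for $w'$ slightly less than $1$. Thus $f_1$ has weight zero for $w=1$, and depends on $t$ and $\beta_1$ only through $\eta=t\beta_1$. It is regular at $\eta=0$, and
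$$f_1|_{\eta=0}=\bar f. \tag{4.3}$$

The function $f_1$ is a first integral of $X_0+t\beta_1X_1^+$. In the variables $(\sigma,\eta,\beta_2,\dots,\beta_n)$, with $\log\eta$ conjugate to $\sigma_1$, this is the prolongation of the autonomous system with Hamiltonian
$$K^*=\sum_i\sigma_i^2+\sigma_1+\eta\,c_1^+(\sigma).$$

*Step 2: action-angle variables for $K^*$.* Define a rational map $\Psi:(u,b)\mapsto(\sigma,\eta,\beta_2,\dots,\beta_n)$ by
$$\sigma_1+\tfrac12=u_1\frac{1-b_1}{1+b_1},\qquad\eta\,c_1^+(\sigma)=\frac{4u_1^2b_1}{(1+b_1)^2},$$
$$\sigma_j=u_j,\qquad\beta_j\frac{\sigma_1-\sigma_j}{\sigma_1+\sigma_j}=b_j\qquad(j\ge2).$$
It is symplectic for the form $\sum d\log b_i\wedge du_i$. Indeed, differentiation gives
$$\partial_{\sigma_j}\log c_1^+=\partial_{\sigma_1}\log\frac{\sigma_1-\sigma_j}{\sigma_1+\sigma_j},\qquad d\log(\eta c_1^+)\wedge d\sigma_1=d\log b_1\wedge du_1 .$$
Moreover, $K^*\circ\Psi=\sum u_i^2-\frac14$. By Lemma 4.1, the function $f_1\circ\Psi$ on frames does not depend on $b$. The map $\Psi$ is unchanged by the symplectic involution
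$$\iota:(u_1,b_1)\mapsto(-u_1,b_1^{-1}),$$
so $f_1\circ\Psi$ is $\iota$-invariant.

*Step 3: the limit $b_1\to0$.* Let $\Psi_0$ be the birational symplectic map obtained from $\Psi$ by replacing the factors $1\pm b_1$ with $1$. For the prolongations of $\Psi$ and $\Psi_0$, the components $\sigma$, $g$, $\eta/b_1$ and $\beta_j$ ($j\ge2$) are regular at the generic point of $b_1=0$ and agree there. Since $f_1\circ\Psi$ does not depend on $b_1$, equation (4.3) gives
$$f_1\circ\Psi=\bar f\circ\Psi_0 .$$
Thus $\bar f$ is invariant under $\Psi_0\iota\Psi_0^{-1}$. This involution sends $\sigma_1$ to $-1-\sigma_1$, replaces $\eta c_1^+/(2\sigma_1+1)^2$ by its inverse, and fixes $\sigma_j$ and $\beta_j(\sigma_1-\sigma_j)/(\sigma_1+\sigma_j)$ for $j\ge2$.

As $\bar f\in\mathbb E$, we may write $\beta_1$ in place of $\eta$. Following the involution by $(\sigma_1,\beta_1)\mapsto(-\sigma_1,\beta_1^{-1})$, which belongs to $W$, gives (4.2). ∎

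**Corollary 4.3.** *For $k=0$ we have $\mathcal I=\mathbb C$.*

*Proof.* The function $\bar f\in\mathbb C(\sigma)$ is symmetric and has period $1$ in $\sigma_1$, so it is constant. The map $f\mapsto\bar f$ is injective, so $f$ is constant. ∎

*Proof of Theorem 1.1.* In the coordinates $(q,p,t,\widetilde H)$, the extended system is (1.1) with $\widetilde H$ as a parameter. By Corollary 4.3, a rational first integral is constant on a generic level of $\widetilde H$. Hence it lies in $\mathbb C(\widetilde H)$. The coefficients of the monic minimal polynomial of an algebraic first integral are rational first integrals, so such an integral is algebraic over $\mathbb C(\widetilde H)$. ∎

## 5 Variational equations and generalization

We now take $k\ge1$. We first show that the restrictions $\bar f$ are invariant under a large Abelian group. The only remaining obstacle to Theorem 1.2 will be an invariant Lagrangian distribution, which we exclude by means of an elliptic integral.

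### 5.1 Invariance under shears

Let $\mathcal V$ be the space of polynomials in $x_1,\dots,x_n$ whose terms have degrees between $2$ and $k+1$. It acts on $G_k$ by the *shears*
$$v\cdot(\hat\theta,\hat\sigma)=(\hat\theta+\nabla v(\hat\sigma),\hat\sigma).$$

**Proposition 5.1.** *For $f\in\mathcal I$ and $2\le d\le k+1$, the function $\bar f$ is invariant under the shears by all multiples of $x_i^d$ and $(x_i\pm x_j)^d$.*

*Proof.* Write the factor multiplying $\beta_1$ in (4.2) as a constant times $\prod\ell^{n_\ell}$, where the $\ell$ are affine functions of $\sigma$, monic in $\sigma_1$. They are of two kinds.

1. The functions $\sigma_1\pm\sigma_j$ and $\sigma_1\pm\sigma_j+1$, $j\ge2$. Each has $n_\ell=-1$.
2. Functions $\sigma_1+\mathrm{const}$. The sum of their exponents is $2(2n+1)-8=4n-6$.

The number $4n-6$ is never zero, and it does not depend on the parameters.

Up to a constant shift of $\theta$, the map $T$ is
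$$(\theta,\sigma)\mapsto(\theta+\nabla h(\sigma),\sigma+e_1),\qquad h=\sum_\ell n_\ell(\ell\log\ell-\ell).$$
Let $\ell_0$ be the linear part of $\ell$. Taylor expansion of $h$ shows that $T$ acts on frames by $(\sigma,g)\mapsto(\sigma+e_1,v_\sigma\cdot g)$, where
$$v_\sigma=\sum_{d=2}^{k+1}\frac{(-1)^d}{d(d-1)}\sum_\ell n_\ell\frac{\ell_0(x)^d}{\ell(\sigma)^{d-1}} .$$

Apply Lemma 2.2 to the function $(\sigma_1,v)\mapsto\bar f(\sigma,v\cdot g)$, with $\tau=\sigma_1$ and $C=\mathbb C(\sigma_2,\dots,\sigma_n,g)$. The terms of order $d-1$ in the class $\mp\sigma_j+\mathbb Z$ add up to a non-zero multiple of $(x_1\pm x_j)^d$. Those in all classes of complex numbers add up to a non-zero multiple of $x_1^d$. So these polynomials lie in $V_0$. Invariance under $W$ gives the remaining cases. ∎

### 5.2 Absence of an invariant Lagrangian distribution

In this subsection $X$ denotes the unprolonged vector field of (3.3). Let $a_1,\dots,a_n$ be indeterminates. The Hamilton–Jacobi equation
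$$t\partial_tS+K(a+\partial_\theta S,\beta,t)=\sum_i a_i^2$$
has a unique solution $S\in t\,\mathbb C(a)[\beta^{\pm1}][[t]]$. Indeed, the coefficient of $t^l\beta^\nu$ is found from terms of lower order by dividing by $l+2\nu\cdot a\ne0$.

Put $\rho=a+\partial_\theta S$. Differentiating the equation in $\theta_i$ gives
$$\mathcal D\rho_i=-K_{\theta_i},\qquad\mathcal D=t\partial_t+\sum_jK_{\sigma_j}\partial_{\theta_j}, \tag{5.1}$$
where the derivatives of $K$ are evaluated at $\sigma=\rho$.

**Lemma 5.2.** *There is no non-zero polynomial $R$ over $\mathbb C$ such that $R(t\partial_t\rho_1,\rho,\beta,t)=0$.*

*Proof. Step 1: estimates.* Put $a_1=1/\varepsilon$ and $t=\tau/\varepsilon$. Let $\mathcal O_0$ be the local ring of $\mathbb C(a_2,\dots,a_n)[\varepsilon]$ at $\varepsilon=0$, and put $\mathcal O=\mathcal O_0[\beta^{\pm1}][[\tau]]$. We claim that
$$\varepsilon\rho_1\in1+\tau\mathcal O,\qquad\rho_j\in a_j+\varepsilon\tau\mathcal O,\qquad\partial_{\theta_1}\rho_j\in\varepsilon^2\tau\mathcal O\qquad(j\ge2). \tag{5.2}$$

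As $\sigma_1\to\infty$, we have for $j\ge2$
$$c_1^\pm=\mp\sigma_1/4+O(1),\qquad\partial_{\sigma_j}c_1^\pm=O(\sigma_1^{-1}).$$
The functions $c_0$, $c_j^\pm$ and their derivatives are $O(\sigma_1^{-2})$. For any series $\rho$ satisfying (5.2), a rational function of $\sigma$ that is $O(\sigma_1^d)$ takes a value in $\varepsilon^{-d}\mathcal O$ at $\sigma=\rho$. Hence for such a series
$$\begin{aligned}K_{\theta_1}&\in\varepsilon^{-2}\tau\mathcal O,&\qquad K_{\sigma_1}-2a_1&\in\varepsilon^{-1}\tau\mathcal O,\\ K_{\theta_j}&\in\varepsilon\tau\mathcal O,& K_{\sigma_j}-2a_j&\in\tau\mathcal O\qquad(j\ge2).\end{aligned} \tag{5.3}$$

Write (5.1) as
$$(\tau\partial_\tau+2a\cdot\partial_\theta)\rho_i=-K_{\theta_i}-\sum_{j=1}^n(K_{\sigma_j}-2a_j)\partial_{\theta_j}\rho_i .$$
The coefficient of $\tau^l$ on the right involves only the terms of $\rho$ of order less than $l$. Suppose that (5.2) holds for those terms. By (5.3), this coefficient lies in $\varepsilon^{-2}\mathcal O$ for $i=1$, and in $\varepsilon\mathcal O$ for $i\ge2$.

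The inverse of $l+2\nu\cdot a$ lies in $\mathcal O_0$, and lies in $\varepsilon\mathcal O_0$ if $\nu_1\ne0$. Only monomials $\beta^\nu$ with $\nu_1\ne0$ occur in $\rho_1-a_1=\partial_{\theta_1}S$ and in $\partial_{\theta_1}\rho_j$. Thus (5.2) holds at order $l$, and the claim follows by induction.

*Step 2: the limit $\varepsilon=0$.* Let $y$ be the reduction of $\varepsilon\rho_1$ modulo $\varepsilon$. Since $\partial_{\theta_j}\rho_1=\partial_{\theta_1}\rho_j$, it does not depend on $\beta_2,\dots,\beta_n$. Its constant term as a Laurent polynomial in $\beta_1$ is $1$.

Multiply (5.1) for $i=1$ by $\varepsilon^2$ and reduce modulo $\varepsilon$. The result says that
$$E=y^2-\frac{\tau}{4}\,y\,(\beta_1-\beta_1^{-1}) \tag{5.4}$$
does not depend on $\beta_1$. Solving for $y$ gives
$$y=\frac\tau8(\beta_1-\beta_1^{-1})+\sqrt{E+\frac{\tau^2}{64}(\beta_1-\beta_1^{-1})^2}.$$
Taking the constant term in $\beta_1$, we obtain
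$$\sqrt E\,\Phi(x)=1,\qquad x=\frac{\tau^2}{16E},\qquad\Phi(x)=\frac2\pi\int_0^{\pi/2}\sqrt{1-x\sin^2\varphi}\;d\varphi . \tag{5.5}$$
By the implicit function theorem, $E$ is a convergent series in $\tau$ with complex coefficients. The same is true of $y$ for each fixed $\beta_1\in\mathbb C^*$.

*Step 3: transcendence.* Suppose that $R$ exists. Let $R_0$ be its homogeneous part of highest degree in the three arguments $t\partial_t\rho_1$, $\rho_1$, $t$. Multiplying the relation by a power of $\varepsilon$ and reducing modulo $\varepsilon$ gives
$$R_0(\tau y',y,a_2,\dots,a_n,\beta,\tau)=0,\qquad{}'=\partial_\tau .$$
Specialize $a_2,\dots,a_n$ and $\beta$ to complex numbers for which this polynomial remains non-zero. By homogeneity, $y'$ and $y/\tau$ are algebraically dependent over $\mathbb C$. As $y/\tau$ is not constant, $y'$ is algebraic over $\mathbb C(y/\tau)$.

By (5.4), $y/\tau$ is algebraic over $\mathbb C(x)$, and $\chi=\tau E'/E$ is a rational function of $y'$ and $y/\tau$. So $\chi$ is algebraic over $\mathbb C(x)$. Differentiating (5.5), we find that
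$$\frac1\Phi\frac{d\Phi}{dx}=-\frac{\chi}{2x(2-\chi)}$$
is an algebraic function of $x$. However, as $x\to1^-$ the complete elliptic integral satisfies
$$\Phi(x)\to\frac2\pi,\qquad\frac{d\Phi}{dx}\sim\frac1{2\pi}\log(1-x).$$
An algebraic function cannot grow logarithmically, so we have a contradiction. ∎

**Proposition 5.3.** *Let $Q$ be an $n\times n$ matrix over $\mathbb C(\sigma,\beta,t)$ that vanishes at the generic point of $t=0$. Then the distribution $d\sigma=Q\,d\theta$ on the fibres $t=\mathrm{const}$ is not invariant under the flow of (3.3).*

*Proof.* Invariance means that
$$XQ+K_{\theta\theta}+K_{\theta\sigma}Q+QK_{\sigma\theta}+QK_{\sigma\sigma}Q=0,$$
where the coefficients are the blocks of the Hessian of $K$. By (5.1), the substitution $\sigma=\rho$ turns $X$ into $\mathcal D$. So $Q|_{\sigma=\rho}$ satisfies this Riccati equation with $\mathcal D$ in place of $X$. Differentiating (5.1) in $\theta$ shows that the matrix $(\partial_{\theta_j}\rho_i)$ satisfies the same equation.

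Both matrices are $O(t)$, as are $K_{\theta\sigma}$ and $K_{\sigma\theta}$. If they were different, the lowest term $t^l\Delta(a,\beta)$ of their difference would be annihilated by $t\partial_t+2a\cdot\partial_\theta$. Since $l\ge1$, this contradicts Lemma 4.1. Thus the two matrices are equal, and (5.1) gives
$$t\partial_t\rho_1=-\Bigl(K_{\theta_1}+\sum_jQ_{1j}K_{\sigma_j}\Bigr)\Big|_{\sigma=\rho}.$$
After clearing denominators, this contradicts Lemma 5.2. ∎

### 5.3 Proofs of the main theorems

*Proof of Theorem 1.2.* By Corollary 4.3 we may assume that $k\ge1$.

*Step 1: the isotropy algebra.* The Lie algebra $\mathfrak g_k$ acts on functions of frames by infinitesimal right translations. This action preserves $\mathcal I$ and commutes with $f\mapsto\bar f$. Put
$$\mathfrak h=\{\xi\in\mathcal I\otimes\mathfrak g_k:\ \xi f=0\ \text{ for all }f\in\mathcal I\}.$$
This is a Lie subalgebra for the $\mathcal I$-bilinear bracket. Indeed, let $\xi=\sum\xi_a\mathbf e_a$ and $\xi'=\sum\xi'_b\mathbf e_b$ belong to $\mathfrak h$, where $(\mathbf e_a)$ is a basis of $\mathfrak g_k$. Since $\mathbf e_bf\in\mathcal I$, we have $\sum\xi_a\xi'_b\,\mathbf e_a(\mathbf e_bf)=0$, and likewise with $\xi,\xi'$ exchanged.

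The linear equations defining $\mathfrak h$ have coefficients in $\mathcal I$. So extension of scalars along $\mathcal I\to\mathbb E$ gives
$$\bar{\mathfrak h}=\{\xi\in\mathbb E\otimes\mathfrak g_k:\ \xi\bar f=0\ \text{ for all }f\in\mathcal I\}.$$
The shear by $v$ acts on $g$ as right translation by the time-one flow of the Hamiltonian $v(\hat\sigma(\zeta))$. By Proposition 5.1,
$$\hat\sigma_i\hat\sigma_j\in\bar{\mathfrak h}\quad(1\le i,j\le n),\qquad\hat\sigma_1^{\,d}\in\bar{\mathfrak h}\quad(2\le d\le k+1). \tag{5.6}$$

*Step 2: the linear part.* Let $\mathfrak h_1$ be the image of $\mathfrak h$ in $\mathcal I\otimes\mathfrak{sp}_{2n}$, and suppose that it is a proper subalgebra. Let $J\subset\mathcal I^{2n}$ be its socle, which is non-zero. Write $g_1$ for the linear part of $g$, and $\Lambda$ for the Lagrangian subspace $d\sigma=0$.

By (5.6), $\bar{\mathfrak h}_1$ contains the algebra $\mathfrak n$ attached to $g_1^{-1}\Lambda$. Lemma 2.3 then gives
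$$0\ne g_1\bar J\subset\Lambda .$$

Since $\mathcal I$ is stable under right translations, at a generic frame $z$ we have
$$\mathfrak h(z\gamma)=\operatorname{Ad}(\gamma)^{-1}\mathfrak h(z),\qquad J(z\gamma)=\gamma_1^{-1}J(z).$$
Thus $\mathcal F=g_1J$ does not depend on $g$. It is a rational distribution on the fibres $t=\mathrm{const}$. It is invariant under the flow, because the columns of $g_1$ solve the first variational equations and $J$ has a basis whose entries are first integrals.

By Proposition 4.2, $\mathcal F$ is regular at the generic point of $t=0$. Its restriction $\bar{\mathcal F}=g_1\bar J\subset\Lambda$ depends only on $\sigma$, and is invariant under $W$ and $T$. The differential of $T$ is the identity on $\Lambda$, so $\bar{\mathcal F}(\sigma+e_1)=\bar{\mathcal F}(\sigma)$. By $W$-invariance, $\bar{\mathcal F}$ is periodic in every $\sigma_i$. Being rational, it is constant.

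The group $W$ acts irreducibly on $\Lambda\cong\mathbb C^n$ by signed permutations. Hence $\bar{\mathcal F}=\Lambda$. So $\mathcal F$ has the form $d\sigma=Q\,d\theta$ with $Q$ rational and vanishing at $t=0$. This contradicts Proposition 5.3. Therefore $\mathfrak h_1=\mathcal I\otimes\mathfrak{sp}_{2n}$.

*Step 3: higher orders.* Let $3\le d\le k+1$. Consider the elements of $\bar{\mathfrak h}$ that have no terms of degree less than $d$. By Step 2, their terms of degree $d$ form an $\mathfrak{sp}_{2n}$-submodule of $\mathbb E\otimes S^d$. This submodule is non-zero by (5.6), so it is all of $\mathbb E\otimes S^d$.

It follows that $\mathfrak h=\mathcal I\otimes\mathfrak g_k$. Since $G_k$ is connected, the elements of $\mathcal I$ do not depend on $g$. By Corollary 4.3 they are constant. ∎

*Proof of Theorem 1.3.* Write $x=(q,p)$. The differential of $f$ with respect to $x$ is not identically zero, since otherwise the first integral $f$ would be constant. After shrinking the domain, we may assume that $f$ is holomorphic and that this differential vanishes nowhere.

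Fix $k$, and let $F_\nu(x,g,t)$, $|\nu|\le k$, be the Taylor coefficients of
$$\zeta\mapsto f(x+g(\zeta),t),\qquad g\in G_k .$$
They are first integrals of the $k$-th prolongation. By the Darboux theorem, two germs of functions with the same value and non-zero differentials differ by a symplectic germ. Hence the map $(F_\nu)$ takes an open set of values, and the $F_\nu$ are algebraically independent over $\mathbb C$. By Theorem 1.2 and Lemma 2.1, they are algebraically independent over $\mathbb C(x,g,t)$.

The $F_\nu$ lie in the field generated over $\mathbb C(x,g,t)$ by the derivatives $\partial_x^\nu f$, $|\nu|\le k$. The two families have the same number of elements. So these derivatives are algebraically independent. As $k$ is arbitrary, the first assertion follows.

For the second assertion, use the coordinates $(q,p,t,\widetilde H)$. The hypothesis gives a non-trivial relation between the derivatives of the integral with respect to $q,p$, with coefficients in $\mathbb C[q,p,t,\widetilde H]$. This relation remains non-trivial on all but finitely many levels of $\widetilde H$. By the first assertion, the integral is constant on those levels. Hence it is a function of $\widetilde H$. ∎

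**Remark 5.4.** The field $\mathbb C(q,p,t,g)$ is generated over $\mathbb C(q,p,t)$ by a fundamental matrix of the linearized variational equations of order $k$. By Theorem 1.2 it has no new constants, so it is a Picard–Vessiot extension with group $G_k$. Along the rational solution of [17], the first variational equations have a Galois group with Abelian identity component. Along the generic solution, for the same parameters and for all others, their group is $\mathrm{Sp}_{2n}(\mathbb C)$.
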